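\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PMod}{PMod}
\newcommand{\C}{\mathcal C}

\title[Morse subsets in Cayley graphs]{Morse subsets are strongly contracting in suitable Cayley graphs of Helly groups and mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sisto and Zalloum proved that Morse subsets of injective metric spaces are strongly contracting. We show that the same holds in some Cayley graph of every Helly group and of every mapping class group. In particular, each mapping class group has a finite generating set for which all pseudo-Anosov elements are strongly contracting. We also give an optimal form of the theorem for injective spaces, where it suffices to test the Morse property on $(\lambda,0)$-quasi-geodesics for any one $\lambda>1$, and we extend the theorem to all geodesic spaces with coarsely convex balls.
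\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Morse dichotomy}
A quasiconvex subset of a hyperbolic space has two properties that make sense in any geodesic space. It is \emph{Morse}: quasi-geodesics with endpoints on it stay close to it. It is also \emph{strongly contracting}: balls disjoint from it have uniformly small projections to it. The second property implies the first \cite{ACGH}. Only the first is preserved by quasi-isometries, but it is the second that leads to projection complexes \cite{BBF} and to precise counting results \cite{Yang}. Following Zbinden \cite{Zb}, who considers geodesics, we call a geodesic space \emph{Morse dichotomous} if every Morse subset is strongly contracting, with a constant that depends only on the Morse gauge.

CAT(0) spaces have this property \cite{CS,Cas}, and the main theorem of Sisto and Zalloum \cite{SZ} is that injective metric spaces have it too. For quasi-geodesics, Dru\c{t}u, Spriano and Zbinden \cite{DSZ} recently extended this to spaces with a bounded geodesic combing and to geodesic median spaces.

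\subsection*{Cayley graphs}
Since the dichotomy is not a quasi-isometry invariant, it does not pass from a space to the word metrics of a group acting on it. Mapping class groups illustrate the problem. They act properly and coboundedly on injective spaces \cite{HHP}, which are dichotomous by \cite{SZ}. Yet Rafi and Verberne \cite{RV} found a Cayley graph, for the five-punctured sphere, in which a pseudo-Anosov element is not strongly contracting. Recent counting results for word metrics \cite{DMZ,DY} work around this difficulty. Our main theorem shows that it disappears for a good choice of generators.

\begin{introthm}\label{thm:main}
Let $G$ be one of the following:
\begin{enumerate}
\item a finite-index subgroup of the mapping class group of a connected orientable surface of finite type without boundary;
\item a Helly group or, more generally, a group acting properly and cocompactly on a locally finite weakly modular graph.
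\end{enumerate}
Then $G$ has a finite generating set such that a subset of the Cayley graph is Morse if and only if it is strongly contracting, quantitatively.
\end{introthm}

By \cite{RV}, the conclusion does not hold for all generating sets. The closest earlier result known to us is due to Calvez and Wiest \cite{CW}, and concerns Morse elements in Garside groups modulo their centres. It covers braid groups modulo their centres, which have finite index in mapping class groups of punctured spheres.

The proof has two independent parts. One of them is general.

\begin{introthm}\label{thm:cayley}
A group acting properly and cocompactly on a connected, locally finite, Morse dichotomous graph has a Morse dichotomous Cayley graph with respect to some finite generating set.
\end{introthm}

The other is the construction of such a graph for the mapping class group. We build it by induction on the surface. Travelling inside a subsurface costs what it did at an earlier stage, but each change of subsurface incurs a large fixed toll. The toll forces geodesics to project to quasi-geodesics in the curve graph.

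We do not know whether Theorem \ref{thm:main} holds in the full generality of \cite{SZ}. Our methods need either a graph to start from, or subgroups supported on subsurfaces.

\begin{question}
Does every group acting properly and coboundedly on an injective space have a Morse dichotomous Cayley graph? Does every hierarchically hyperbolic group?
\end{question}

\subsection*{Injective spaces and convex balls}
Sisto and Zalloum observed that their proof only uses the Morse property for $(9,0)$-quasi-geodesics. We determine exactly how much is needed.

\begin{introthm}\label{thm:inj}
Let $Y$ be a subset of an injective space and let $1<\lambda\le 2$. If every $(\lambda,0)$-quasi-geodesic with endpoints on $Y$ stays within $K$ of $Y$, then $Y$ is $D$-strongly contracting for $D=12(K+1)/(\lambda-1)$.
\end{introthm}

This fails for $\lambda=1$, and the order $K/(\lambda-1)$ is optimal. If one allows a larger $\lambda$, injectivity can be replaced by a much weaker condition. Call a path a \emph{$\delta$-geodesic} if its length exceeds the distance between its endpoints by at most $\delta$. A space has \emph{$\delta$-convex balls} if any two points of any ball $B(x,r)$ are joined by some $\delta$-geodesic in $B(x,r+\delta)$.

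\begin{introthm}\label{thm:balls}
Every geodesic space with $\delta$-convex balls is Morse dichotomous. More precisely, if every $(3,5\delta)$-quasi-geodesic with endpoints on $Y$ stays within $K$ of $Y$, then $Y$ is $(44(K+2)+4\delta)$-strongly contracting.
\end{introthm}

This applies to spaces with a conical bicombing, such as injective spaces \cite{Lang}, and to geodesic median spaces. In these cases it overlaps with \cite{DSZ}. It also applies to all weakly modular graphs. Convexity of balls is already one of the ingredients in \cite{CS,CW,SZ}, and the point here is that no other is needed.

\subsection*{Consequences for mapping class groups}
Results that assume a strongly contracting element can now be applied to a word metric.

\begin{introcor}{\rm (Theorem \ref{thm:main} plus \cite{Beh}, \cite{Yang} and \cite{DY})}
The mapping class group of a surface of complexity at least $2$ without boundary has a finite generating set such that:
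\begin{enumerate}
\item every pseudo-Anosov element has a strongly contracting quasi-axis;
\item the ball of radius $n$ has cardinality comparable to $e^{hn}$, for some $h>0$;
\item the conjugacy growth series is transcendental.
\end{enumerate}
\end{introcor}

Indeed, pseudo-Anosov elements are Morse \cite{Beh}, item (1) implies item (2) by \cite{Yang}, and item (2) implies item (3) by \cite{DY}.

\subsection*{Outline}
Section \ref{sec:prelim} contains criteria for strong contraction. Theorems \ref{thm:inj} and \ref{thm:balls} are proved in Section \ref{sec:balls}, and Theorem \ref{thm:cayley} in Section \ref{sec:cayley}. Together they give Theorem \ref{thm:main}(2). In Section \ref{sec:mcg} we construct the graph for the mapping class group (Theorem \ref{thm:graph}) and deduce Theorem \ref{thm:main}(1).

\section{Preliminaries}\label{sec:prelim}

Metric spaces are geodesic, balls are closed, subsets are nonempty, and graphs are connected with edges of length $1$.

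\begin{definition}
For $Y\subseteq X$, let $\pi_Y(x)=\{y\in Y: d(x,y)\le d(x,Y)+1\}$. The set $Y$ is \emph{$D$-strongly contracting} if $\diam\pi_Y(B)\le D$ for every ball $B$ disjoint from $Y$. It is \emph{$M$-Morse} if every $(\lambda,\epsilon)$-quasi-geodesic with endpoints on $Y$ stays within $M(\lambda,\epsilon)$ of $Y$. It is \emph{$R$-dense} if every point of $X$ is within $R$ of $Y$.
\end{definition}

Sets of diameter at most $R$ and $R$-dense sets are strongly contracting, with a constant depending only on $R$. We recall two standard facts.

\begin{lemma}[{\cite[Theorems 1.4 and 7.1]{ACGH}, \cite[Proposition 2.9]{ACT}}]\label{lem:standard}
Let $Y$ be $D$-strongly contracting. Then $Y$ is Morse with a gauge depending only on $D$. Moreover, there is $C=C(D)>0$ such that if $x'\in\pi_Y(x)$, $y'\in\pi_Y(y)$ and $d(x',y')\ge C$, then every geodesic from $x$ to $y$ passes within $C$ of both $x'$ and $y'$, and
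$$d(x,y)\ge d(x,x')+d(x',y')+d(y',y)-C.$$
\end{lemma}

The following converse is our way of recognising strong contraction.

\begin{lemma}\label{lem:criterion}
Suppose that $\rho\colon X\to Y$ moves each point of $Y$ by at most $C$, and that
\begin{equation}\label{eq:star}
d(\rho x,\rho y)\ge C\quad\Longrightarrow\quad d(x,y)\ge d(x,\rho x)+d(\rho x,y)-C.
\end{equation}
Then $Y$ is $(10C+8)$-strongly contracting.
\end{lemma}

\begin{proof}
Suppose that $d(x,y)\le d(x,Y)+1$. If $d(\rho x,\rho y)\ge C$, then \eqref{eq:star} gives $d(\rho x,y)\le C+1$, and \eqref{eq:star} for the pair $(y,x)$ gives $d(y,\rho y)\le C+1$. So $d(\rho x,\rho y)\le 2C+2$ in all cases. In particular, $\pi_Y(x)\subseteq B(\rho x,3C+2)$ for every $x$. Hence a ball about $x$ that is disjoint from $Y$ projects into $B(\rho x,5C+4)$.
\end{proof}

The hypotheses of Lemma \ref{lem:criterion} tolerate bounded errors. So it suffices to verify them on a coarsely dense subset of $X$, and for a set at bounded Hausdorff distance from $Y$.

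Call a quasi-isometry $f\colon X\to X'$ \emph{additive} if there is a constant $K$ such that $d(fx,fm)+d(fm,fy)\le d(fx,fy)+K$ whenever $m$ lies on a geodesic from $x$ to $y$. For example, a quasi-isometry that changes distances by a bounded amount is additive, and so is its quasi-inverse.

\begin{lemma}\label{lem:transfer}
If $X$ is Morse dichotomous and $f\colon X\to X'$ is an additive quasi-isometry, then $X'$ is Morse dichotomous.
\end{lemma}

\begin{proof}
Let $\bar f$ be a quasi-inverse and let $Y'\subseteq X'$ be Morse. Then $Y=\bar f(Y')$ is Morse, hence strongly contracting. For $x\in X'$, choose $\rho x\in Y'$ with $\bar f(\rho x)\in\pi_Y(\bar fx)$. This moves points of $Y'$ a bounded distance. If $\rho x$ and $\rho y$ are far apart, then a geodesic from $\bar fx$ to $\bar fy$ passes close to $\bar f(\rho x)$ by Lemma \ref{lem:standard}, and additivity gives \eqref{eq:star}. All constants depend only on $X$, $f$ and the gauge of $Y'$.
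\end{proof}

\section{Injective spaces and spaces with convex balls}\label{sec:balls}

Recall that a space is \emph{injective} if every family of balls $B(x_i,r_i)$ with $d(x_i,x_j)\le r_i+r_j$ for all $i,j$ has a common point. Such a space contains an isometric copy of the injective hull of each of its subsets \cite[Section 3]{Lang}. The hull of three points is a tripod. The hull of four points is an $\ell^1$ rectangle with a segment attached at each corner, any of which may be degenerate \cite{Dress}. Theorem \ref{thm:inj} follows by drawing a path in this rectangle.

\begin{proof}[Proof of Theorem \ref{thm:inj}]
We start as in \cite[Lemma 3.2]{SZ}. Let $x'\in\pi_Y(x)$ and $z\in Y$, and let $p$ be the centre of a tripod on $x,x',z$. It lies on a geodesic from $x'$ to $z$, so $d(p,Y)\le K$. It also lies on a geodesic from $x$ to $x'$, so $d(p,x')\le K+1$. Thus, with $c=2K+2$,
$$d(x,z)\ge d(x,x')+d(x',z)-c.$$

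Now let $d(x,y)\le d(x,Y)$, let $y'\in\pi_Y(y)$, and put $L=d(x',y')$. It suffices to prove that $L\le 6(K+1)/(\lambda-1)$, so we may assume $L>2c$. Consider
$$s_1=d(x,y')+d(y,x'),\qquad s_2=d(x,x')+d(y,y'),\qquad s_3=d(x,y)+L.$$
We have $s_1\ge s_2+2L-2c$ and $s_3\le s_2+L$. Therefore
$$a=\tfrac12(s_1-s_2)\ge L-c,\qquad b=\tfrac12(s_1-s_3)\ge L/2-c>0.$$
The hull of the four points is the $\ell^1$ rectangle $[0,a]\times[0,b]$, with segments leading from $(0,0)$, $(a,0)$, $(a,b)$, $(0,b)$ to $x',y',y,x$ respectively.

Let $h=(\lambda-1)(L/2-c)\le b$, and consider the path through $x'$, $(0,0)$, $(0,h)$, $(a,h)$, $(a,0)$, $y'$. A subpath is geodesic unless it contains the whole horizontal segment. In that case its endpoints are at least $a$ apart, and its length exceeds their distance by at most $2h\le(\lambda-1)a$. So the path is a $(\lambda,0)$-quasi-geodesic. The point $(0,h)$ lies on a geodesic from $x$ to $x'$, at least $h$ from $x'$, and is therefore at least $h-1$ from $Y$. Hence $h\le K+1$, which gives the bound on $L$.
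\end{proof}

To see that the theorem is sharp, consider the $\ell^1$ plane, which is injective. The horizontal axis contains every geodesic between its points, but is not Morse. Next, let $Y=[0,L]\times\{0\}$. A $(\lambda,0)$-quasi-geodesic with endpoints on $Y$ has length at most $\lambda^2$ times the distance between them, so it stays within $K=\frac32(\lambda-1)L$ of $Y$. But the ball of radius $L$ about $(0,2L)$ projects onto $Y$, so $D\ge\frac23K/(\lambda-1)$.

We turn to convex balls. The last step below follows the scheme of \cite{CS,SZ}.

\begin{proof}[Proof of Theorem \ref{thm:balls}]
Parametrise paths by arclength, and note that subpaths of $\delta$-geodesics are $\delta$-geodesics. We begin with an observation. Let $\beta$ be a $\delta$-geodesic in $B(x,r+\delta)$ ending at $p$, and let $\alpha$ be a $\delta$-geodesic starting at $p$ with $d(x,\alpha(s))\ge r+s-\delta$ for all $s$. For $u\in\beta$ and $v=\alpha(s)$ we have $d(u,v)\ge s-2\delta$. So the subpath of $\beta*\alpha$ from $u$ to $v$ has length at most
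$$d(u,p)+\delta+s\le d(u,v)+2s+\delta\le 3d(u,v)+5\delta.$$
Thus $\beta*\alpha$ is a $(3,5\delta)$-quasi-geodesic. Put $k=K+2$.

\emph{Step 1: the set $Y\cap B(x,d(x,Y)+s)$ has diameter at most $4(k+s)$.}
Let $r=d(x,Y)$, and suppose that two points $a,b$ of this set are further apart. Then $r>k$. Take $a',b'$ at distance $r-k$ from $x$ on geodesics from $x$ to $a,b$. Join them by a $\delta$-geodesic $\beta$ in $B(x,r-k+\delta)$, and consider the path $[a,a']*\beta*[b',b]$. Points $u\in[a,a']$ and $v\in[b',b]$ satisfy $d(u,v)\ge 2(k+s)$, and the subpath between them has length at most $d(u,v)+4(k+s)+\delta\le3d(u,v)+\delta$. The observation deals with all other pairs. So the path is a $(3,5\delta)$-quasi-geodesic, which contradicts $d(a',Y)\ge k>K$.

\emph{Step 2: every $\delta$-geodesic $\alpha$ from $x$ to a point $z\in Y$ passes within $9k$ of each $x'\in\pi_Y(x)$.}
Let $r'=d(x,x')$. If $\alpha$ has length less than $r'$, then $d(z,x')\le 4(k+1)$ by Step 1. Otherwise let $p=\alpha(r')$, and join $x'$ to $p$ by a $\delta$-geodesic in $B(x,r'+\delta)$. Continuing along $\alpha$ gives a $(3,5\delta)$-quasi-geodesic, by the observation. So some $p'\in Y$ has $d(p,p')\le K+1$. Then $d(x,p')\le d(x,Y)+k$, and Step 1 gives $d(p',x')\le8k$.

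\emph{Step 3.} Let $r=d(x,Y)$, $y\in B(x,r)$ and $y'\in\pi_Y(y)$. Join $y$ to some $x'\in\pi_Y(x)$ by a $\delta$-geodesic in $B(x,r+1+\delta)$. By Step 2 it passes within $9k$ of $y'$, so $d(x,y')\le r+10k+\delta$. By Step 1, $\diam\pi_Y(B(x,r))\le44k+4\delta$.
\end{proof}

Weakly modular graphs include Helly graphs, median graphs and $1$-skeleta of systolic complexes. They are \emph{meshed}: for every vertex $x$, any two vertices $u,v$ at distance $2$ have a common neighbour $w$ with $2d(x,w)\le d(x,u)+d(x,v)$; see \cite{CCHO}. Among the geodesics between two given vertices, take one minimising the sum of the distances from its vertices to $x$. Then $d(x,\cdot)$ is convex on its sequence of vertices. Hence weakly modular graphs have $\delta$-convex balls for a universal $\delta$, and they are Morse dichotomous.

\section{Morse dichotomy passes from graphs to Cayley graphs}\label{sec:cayley}

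In this section $G$ acts properly and cocompactly on a locally finite, Morse dichotomous graph $\Gamma$. Theorem \ref{thm:cayley} is clear if $G$ is virtually cyclic, since its Cayley graphs are then hyperbolic.

\subsection{Groups that are not acylindrically hyperbolic}
For these groups, Morse subsets turn out to be trivial.

\begin{lemma}\label{lem:trivial}
Suppose that $G$ is neither virtually cyclic nor acylindrically hyperbolic. Then for every $D$ there is $R$ such that each $D$-strongly contracting subset of $\Gamma$ is $R$-dense or has diameter at most $R$.
\end{lemma}

\begin{proof}
Otherwise there are $D$-strongly contracting sets $Y$ and points $x$ with $\diam Y$ and $d(x,Y)$ as large as we like. Let $C$ be as in Lemma \ref{lem:standard}, and choose $\pi(u)\in\pi_Y(u)$ for every $u$. Put $o=\pi(x)$, $T=D+6C$ and $\phi(u)=\min\{d(o,\pi u),T\}$. If $|\phi(u)-\phi(v)|\ge C$, then geodesics from $u$ to $v$ pass within $T+C$ of $o$, so
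\begin{equation}\label{eq:neck}
d(u,v)\ge d(u,o)+d(o,v)-2(T+C).
\end{equation}
Choose $a,b\in G$ with $ao$ near $x$, and $bo$ near a point of $Y$ far from $o$. Then $\phi(ao)\le D$ and $\phi(bo)=T$, and both points are at least $2(T+C)+1$ from $o$. For each $e\in\{a,b\}$ there is $e'\in\{a,b\}$ with $|\phi(e^{-1}o)-\phi(e'o)|\ge3C$. The map $e\mapsto e'$ has a periodic orbit $(e_i)_{i\in\mathbb Z}$, of period $1$ or $2$. Set $g_0=1$, $g_{i+1}=g_ie_{i+1}$, $o_i=g_io$ and $\phi_i=\phi\circ g_i^{-1}$. Then $|\phi_i(o_{i-1})-\phi_i(o_{i+1})|\ge3C$.

Given $u$ and $i$, we have $|\phi_i(u)-\phi_i(o_{i\pm1})|\ge C$ for at least one sign. For any such sign, \eqref{eq:neck} gives $d(u,o_{i\pm1})\ge d(u,o_i)+1$. Choose an index $i(u)$ that minimises $d(u,o_i)$ up to an error of $1/2$. By induction, for all $i>i(u)$,
$$|\phi_i(u)-\phi_i(o_{i-1})|<C\quad\text{and}\quad d(u,o_{i+1})\ge d(u,o_i)+1,$$
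and symmetrically for $i<i(u)$. Taking $u=o_j$ shows that $(o_i)$ is a quasi-geodesic. If $i$ lies strictly between $i(u)$ and $i(v)$, then $|\phi_i(u)-\phi_i(v)|\ge C$, so \eqref{eq:neck} holds with $o_i$ in place of $o$. Taking $i=i(u)\pm1$ verifies Lemma \ref{lem:criterion} for $\rho(u)=o_{i(u)}$.

Thus $e_1e_2$ has a strongly contracting quasi-geodesic orbit. As the action is proper, $G$ is virtually cyclic or acylindrically hyperbolic by \cite[Theorem H]{BBF} and \cite[Theorem 1.2]{Osin}, a contradiction.
\end{proof}

For such a group, the Morse subsets of any Cayley graph are bounded or coarsely dense, with constants depending only on the gauge. So every finite generating set satisfies Theorem \ref{thm:cayley}.

\subsection{Acylindrically hyperbolic groups}
Now let $G$ be acylindrically hyperbolic. We will turn $\Gamma$ into a Cayley graph by identifying its orbits of vertices with one another. The identified vertices will be far apart, in directions satisfying a small cancellation condition.

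By \cite[Theorem 6.14]{DGO}, $G$ has a hyperbolically embedded subgroup $F\times K$, where $F=\langle s,t\rangle$ is free of rank two and $K$ is the maximal finite normal subgroup of $G$. This subgroup is almost malnormal \cite[Proposition 4.33]{DGO}, Morse and undistorted \cite{Sis}. The map $\Gamma\to\Gamma/K$ changes distances by a bounded amount. So does the map from $G$ to $G/K$, if we generate $G$ by the full preimage of a generating set of $G/K$ containing $1$. By Lemma \ref{lem:transfer}, we may therefore assume that $K$ is trivial and $F$ is malnormal.

We may also assume that $G$ acts freely on vertices. Indeed, let $v_0,\dots,v_k$ represent the orbits of vertices. We can replace $\Gamma$ by the graph on $G\times\{0,\dots,k\}$ in which distinct vertices $(g,i)$ and $(h,j)$ are adjacent when $gv_i$ and $hv_j$ are equal or adjacent. We keep the notation $v_i$ for orbit representatives.

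Given $n$, let
$$b_i=\prod_{j=1}^n s\,t^{(k+1)j+i}\qquad(0\le i\le k).$$
Let $T$ be the union of the paths from $1$ to the $b_i$ in the Cayley tree of $F$. Identifying $T$ with its set of vertices, put $Z=Tv_0\cup\{b_0v_0,\dots,b_kv_k\}$. Subtrees of the Morse subgroup $F$ are uniformly Morse. So $Z$ is strongly contracting, and satisfies Lemma \ref{lem:standard} with a constant $C$ independent of $n$.

\begin{lemma}\label{lem:sc}
For large $n$ there are $\theta$ and $N>4\theta+8C$ such that $\diam\pi_Z(gZ)\le\theta$ for all $g\ne1$, and $d(b_iv_i,b_jv_j)\ge N$ for all $i\ne j$.
\end{lemma}

\begin{proof}
The distances $d(b_iv_i,b_jv_j)$ grow quadratically in $n$, so it suffices to prove that $\diam\pi_Z(gZ)=O(n)$. By Lemma \ref{lem:standard}, a large projection gives a geodesic of comparable length that stays uniformly close to both $Z$ and $gZ$. It is therefore enough to show, for fixed $r$, that $O(n)$ elements of $T$ lie within $r$ of $gT$ in a word metric on $G$.

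Suppose that $g\notin F$. If $t_1,t_2\in F$ and $t_1c,t_2c\in gF$, then $c\notin F$ and $c^{-1}t_1^{-1}t_2c\in F$, so $t_1=t_2$. Hence the number in question is at most the size of a ball of radius $r$.

Suppose that $g\in F\setminus\{1\}$. Each label $st^ms$ occurs at most once in $T$, so it does not occur in $T\cap gT$. This subtree therefore has $O(n)$ vertices. The elements to be counted lie uniformly close to it, or to a single vertex if it is empty.
\end{proof}

Fix such an $n$. Define an equivariant map from the vertices of $\Gamma$ to $G$ by $f(gv_i)=gb_i^{-1}$, and let
$$A=\{f(u)^{-1}f(v): u,v\text{ adjacent}\}\setminus\{1\}.$$
This is a finite generating set, and $f$ is a quasi-isometry to its Cayley graph. The fibre $f^{-1}(g)$ lies in $gZ$ and consists of points at least $N$ apart. The word distance $d_A(fx,fy)$ is the least number of edges needed to travel from $x$ to $y$ in $\Gamma$, if jumps within fibres are free.

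By Lemma \ref{lem:transfer}, the next lemma completes the proof of Theorem \ref{thm:cayley}. It is analogous to the coarse additivity behind the counting quasimorphisms of \cite{BF}.

\begin{lemma}
The quasi-isometry $f$ is additive.
\end{lemma}

\begin{proof}
For each translate $P$ of $Z$, choose a closest point $\pi_Px\in P$ to each $x$, and write $d_P(x,y)=d(\pi_Px,\pi_Py)$. By Lemma \ref{lem:standard}, for $p\in P$ we have
\begin{equation}\label{eq:gate}
d(x,p)\ge d(x,P)+d_P(x,p)-C.
\end{equation}
Let $P=gZ$ and $Q=g'Z$ with $g\neq g'$. If $d_P(x,\pi_Qx)>C$, then \eqref{eq:gate} gives $d(x,Q)>d(x,P)$. This cannot also hold with $P$ and $Q$ exchanged, so we obtain the usual Behrstock inequality:
\begin{equation}\label{eq:beh}
d_P(x,q)>\theta+C\text{ for some }q\in Q\quad\Longrightarrow\quad d_Q(x,p)\le\theta+C\text{ for all }p\in P.
\end{equation}

Given vertices $x,y$, choose vertices $x=q_0,p_1,q_1,\dots,p_r,q_r,p_{r+1}=y$ with
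$$f(p_i)=f(q_i)=:g_i\quad (1\le i\le r),\qquad \sum_{i=0}^r d(q_i,p_{i+1})=d_A(fx,fy),$$
and with $r$ minimal. Then $p_i\ne q_i$ and $g_i\ne g_{i+1}$. Let $P_i=g_iZ$, and let $u,v$ be the projections of $q_{i-1},p_{i+1}$ to $P_i$. Optimality gives $d(q_{i-1},p_i)+d(q_i,p_{i+1})\le d(q_{i-1},p_{i+1})$. By \eqref{eq:gate}, it follows that $d(u,p_i)+d(q_i,v)\le d(u,v)+2C$. Since $d(p_i,q_i)\ge N$, we get
$$d_{P_i}(q_{i-1},p_{i+1})=d(u,v)\ge N/2-C.$$

We claim that $d_{P_i}(x,q_{i-1})\le\theta+C$ for all $i$. This is clear for $i=1$. If it holds for $i$, then $d_{P_i}(x,p_{i+1})\ge N/2-\theta-2C>\theta+C$, and \eqref{eq:beh} gives it for $i+1$. Symmetrically, $d_{P_i}(y,p_{i+1})\le\theta+C$. Hence $d_{P_i}(x,y)\ge C$.

So any geodesic from $x$ to $y$ contains points $m_i$ within $\Delta=\diam Z+C$ of both $p_i$ and $q_i$. Put $m_0=x$ and $m_{r+1}=y$. Each vertex $m$ of this geodesic lies between $m_i$ and $m_{i+1}$ for some $i$, and then
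$$d(q_i,m)+d(m,p_{i+1})\le d(q_i,p_{i+1})+4\Delta.$$
Inserting $m$ into our sequence gives $d_A(fx,fm)+d_A(fm,fy)\le d_A(fx,fy)+4\Delta$.
\end{proof}

\section{Mapping class groups act on Morse dichotomous graphs}\label{sec:mcg}

\subsection{Surfaces and domains}
A \emph{surface} will be a compact connected oriented surface with finitely many interior points removed, which either is an annulus or has complexity $\xi=3g-3+n\ge1$. Here $g$ is the genus, and $n$ counts punctures and boundary components. The annulus is given complexity $0$. Boundary is only needed for the induction.

We parametrise each boundary component by the circle, compatibly with the orientation. Let $\Mod(S)$ be the group of isotopy classes of orientation-preserving homeomorphisms that respect the parametrisations. They may permute boundary components and punctures. Those that permute neither form a normal subgroup $\PMod(S)$ of finite index.

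Let $\xi(S)\ge1$ and $G=\Mod(S)$. Curves are simple, essential and non-peripheral. The curve graph $\C(S)$, which is the Farey graph if $\xi(S)=1$, is hyperbolic \cite{MM1}.

A \emph{domain} is the isotopy class of a $\pi_1$-injective subsurface $V$ with $\xi(V)<\xi(S)$, closed as a subset of $S$, and with no boundary component bounding a once-punctured disc. There are finitely many orbits of domains. Annuli parallel to the boundary of $S$ are \emph{peripheral}, and other domains are \emph{essential}. For essential $V$, let $\partial V$ be the nonempty multicurve formed by its non-peripheral boundary components. Let $G_V$ be the image of $\PMod(V)$ in $G$.

We write $U\sqsubseteq V$ if $U$ can be isotoped into $V$, and call the pair \emph{nested}. This includes the case of an annulus around a boundary component of $V$. Domains are \emph{disjoint} if they have disjoint representatives. In that case $G_V$ fixes $U$ and commutes with $G_U$. A curve \emph{cuts} $U$ if it cannot be isotoped off $U$, and a multicurve cuts $U$ if one of its components does. If $U\not\sqsubseteq V$ and $U$ is not disjoint from $V$, then $\partial V$ cuts $U$.

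For essential $U$, let $d_U$ be the distance between subsurface projections to $\C(U)$ \cite{MM2}. Fix a finite filling set of curves $\mu$ and a curve $\alpha\in\mu$. An element $g\in G$ stands for $g\mu$ as an argument of $d_U$, and for $g\alpha$ as an argument of the distance $d_S$ in $\C(S)$. We use the following standard facts.

\begin{enumerate}
\item[(S1)] If curves $\beta,\beta'$ cut $U$, then $d_U(\beta,\beta')$ is bounded in terms of their intersection number. In particular, a path of bounded length in $\C(S)$ whose vertices all cut $U$ has bounded projection.
\item[(S2)] For each domain $V$, there is a bound on $d_S(1,h)$ and $d_U(1,h)$, valid for all $h\in G_V$ and all essential $U\not\sqsubseteq V$.
\item[(S3)] If $S$ has no boundary, then for each $B$ only finitely many $g\in G$ satisfy $d_S(1,g)\le B$ and $d_U(1,g)\le B$ for all $U$.
\item[(S4)] A geodesic of $\C(S)$ whose vertices all cut $U$ has uniformly bounded projection.
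\end{enumerate}

For (S1), (S3) and (S4), see \cite{MM2}. For (S2), note that $h$ fixes $\partial V$, so that (S1) applies if $\partial V$ cuts $U$. Otherwise $h$ fixes $U$, as well as a curve disjoint from $V$ whose projection to $U$ is close to that of $\mu$.

\subsection{The graph}
By induction on complexity, we construct for each homeomorphism type of surface $S$ a locally finite graph $\Gamma_S$, with a base vertex $o$ and a proper cocompact action of $\Mod(S)$. We write $\ell_S(g)=d(o,go)$. For the annulus, take any Cayley graph.

Now let $\xi(S)\ge1$. For each domain $V$, fix an orientation-preserving identification with the surface $R$ of its type. This gives an epimorphism $e_V\colon\PMod(R)\to G_V$. For $h\in G_V$, set
$$|h|_V=\min\{\ell_R(\tilde h): e_V(\tilde h)=h\}.$$
This is the displacement of the base vertex in $\Gamma_V:=\Gamma_R/\ker e_V$, a locally finite graph on which $G_V$ acts properly and cocompactly. A different identification changes $e_V$ by conjugation by an element of $\Mod(R)$, so it changes $|\cdot|_V$ by a bounded amount. This is our reason for allowing permutations of boundary components.

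Fix a finite symmetric generating set $A_0$ of $G$. Fix also a finite set $\mathcal R$ of domains that meets every orbit and contains all peripheral annuli. A \emph{factor} is either an element of $A_0$, of \emph{weight} $0$, or an element $h\in G_V$ with a specified $V\in\mathcal R$, of weight $|h|_V$. Given a positive even integer $\tau$, the \emph{toll}, define
$$\ell_S(g)=\min\Big\{m\tau+\sum_{i=1}^m\operatorname{weight}(g_i)\ :\ g=g_1\cdots g_m\text{ with each }g_i\text{ a factor}\Big\}.$$
A factorisation attaining the minimum is \emph{optimal}.

This length comes from a graph $\Gamma_S$, with $o=1$. Start with the set $G$, and join $g$ to $ga$ by a path of length $\tau$ for each $a\in A_0$. For each $V\in\mathcal R$, add $G\times_{G_V}\Gamma_V$, that is, one copy of $\Gamma_V$ for each coset of $G_V$. Join each $g\in G$ to the vertex $[g,o]$ by a path of length $\tau/2$. The result is locally finite, and the action of $G$ is proper and cocompact.

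The toll is chosen as in the following proposition, which completes the inductive definition. In proving it, we may assume it for all surfaces of smaller positive complexity.

\begin{proposition}\label{prop:taut}
If $\tau$ is large enough, there is $\kappa$ such that every optimal factorisation of every $g\in G$ has at most $\kappa(d_S(1,g)+1)$ factors.
\end{proposition}

Consecutive factors of an optimal factorisation again form an optimal factorisation. So, by (S2), the proposition says that the curves $g_1\cdots g_i\alpha$ form a uniform quasi-geodesic in $\C(S)$.

We record some properties of our lengths. Each $|\cdot|_V$ is subadditive, and there are constants depending only on the indicated data such that
\begin{equation}\label{eq:lengths}
\begin{aligned}
|ghg^{-1}|_{gV}&\le|h|_V+c(g,V),\\
\ell_S(h)&\le|h|_V+c(V,\tau),\\
|h|_{V'}&\le|h|_V+c(V,V')\qquad\text{if }V\sqsubseteq V',
\end{aligned}
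\end{equation}
for all $h\in G_V$. The first inequality comes from a change of identification. The second follows from the first, by conjugating $h$ to a factor. The third is the second, applied to the surface $V'$. Weights do not depend on the toll for $S$.

Finally, there is $\lambda_0$ such that
\begin{equation}\label{eq:count}
\text{every $g\in G$ is a product of at most $\lambda_0(d_S(1,g)+1)$ factors.}
\end{equation}
This is the argument of \cite[Lemma 3.2]{MM1}. The graph $\C(S)$ has finitely many orbits of vertices and edges. The stabiliser of a curve $\gamma$ is virtually a product of commuting groups $G_V$, where $V$ runs over the annulus around $\gamma$, the peripheral annuli, and the complementary components of $\gamma$ of positive complexity. So, for fixed $\gamma$, its elements are products of boundedly many factors.

\subsection{Reduced words}
We will argue by contradiction with sequences. Fix a non-principal ultrafilter on $\mathbb N$. Objects may now depend on an index $n$, and assertions are meant for almost all $n$. An object is \emph{constant} if it is almost surely independent of $n$. This is automatic if it ranges over a fixed finite set. A non-negative quantity is either bounded, written $O(1)$, or tends to infinity.

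\begin{definition}
A \emph{word} is an expression $g=h_1\cdots h_mc$ with \emph{letters} $h_i\in G_{V_i}$, where $m$, the domains $V_i$ and the element $c\in G$ are constant. The letters may depend on $n$. Its \emph{cost} is $\sum|h_i|_{V_i}$. Another word \emph{improves} it if it represents the same $g$ and its cost is larger by at most $O(1)$.
\end{definition}

By \eqref{eq:lengths}, constant elements can be moved to the right past letters, changing the cost by $O(1)$. In particular, a product of boundedly many factors is represented by a word whose cost is the total weight plus $O(1)$.

Given a word, put $p_i=h_1\cdots h_i$ and $U_i=p_{i-1}V_i=p_iV_i$. By (S1) and (S2), every essential domain $U$, constant or not, satisfies $d_U(p_m,g)=O(1)$ and
\begin{equation}\label{eq:proj}
\begin{aligned}
d_U(p_{i-1},p_i)&=O(1)&&\text{if }U\not\sqsubseteq U_i,\\
d_U(p_{i-1},\partial U_i)+d_U(p_i,\partial U_i)&=O(1)&&\text{if }\partial U_i\text{ cuts }U.
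\end{aligned}
\end{equation}
The pair $U_i,U_{i+1}$ is a translate of the pair $V_i,V_{i+1}$. If these are disjoint, we can exchange the two letters, which merely exchanges $U_i$ and $U_{i+1}$.

A word is \emph{reduced} if $d_{V_i}(1,h_i)\to\infty$ for every essential $V_i$, and no two of $U_1,\dots,U_m$ are nested. By \eqref{eq:proj}, in a reduced word each essential $U_i$ satisfies
\begin{equation}\label{eq:long}
d_{U_i}(1,g)\to\infty\qquad\text{and}\qquad d_{U_i}(1,p_j)\to\infty\quad\text{for all }j\ge i.
\end{equation}
Related normal forms appear in \cite{CLM} and \cite{DKN}. What matters here is that reduction increases the cost by only a bounded amount.

\begin{lemma}\label{lem:reduce}
Every word can be improved to a reduced word.
\end{lemma}

\begin{proof}
Among all improvements, choose one with the fewest letters of complexity $\xi(S)-1$, then the fewest of complexity $\xi(S)-2$, and so on. We show that it is reduced.

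Suppose that $V_i$ is essential and $d_{V_i}(1,h_i)=O(1)$. If $V_i$ is an annulus, then $h_i$ is constant and can be moved into $c$. Otherwise, let $R$ be the type of $V_i$ and take a lift $\tilde h\in\PMod(R)$ with $\ell_R(\tilde h)=|h_i|_{V_i}$. It has bounded displacement in $\C(R)$. By Proposition \ref{prop:taut} for $R$, its optimal factorisations have boundedly many factors. So $\tilde h$ is represented by a word in $\Mod(R)$ of cost at most $|h_i|_{V_i}+O(1)$, whose constant term necessarily lies in $\PMod(R)$. Applying $e_{V_i}$, we can replace $h_i$ by letters of smaller complexity and a constant element. In both cases this contradicts our choice.

Now suppose that $U_k$ and $U_l$ are nested, with $k<l$ and $l-k$ minimal. Let $U$ be the smaller of the two. We claim that $U_t$ is disjoint from $U$ whenever $k<t<l$. If not, then $U_t$ is essential and is disjoint from neither $U_k$ nor $U_l$. By minimality it is not nested in any other $U_j$ with $k\le j\le l$. So both $\partial U_k$ and $\partial U_l$ cut $U_t$, and \eqref{eq:proj} gives
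$$d_{U_t}(\partial U_k,p_{t-1})=O(1),\qquad d_{U_t}(p_t,\partial U_l)=O(1).$$
The multicurves $\partial U_k$ and $\partial U_l$ do not intersect, so $d_{U_t}(p_{t-1},p_t)=O(1)$. This contradicts the previous paragraph, and proves the claim.

We can therefore move the letter with domain $U$ until it is adjacent to the other one. By \eqref{eq:lengths}, merging these two letters in the larger domain improves the word. This again contradicts our choice.
\end{proof}

The next lemma says that a factorisation of bounded length can be made efficient in the curve graph at a bounded price. It is essential that $\lambda$ does not depend on $L$.

\begin{lemma}\label{lem:straight}
There is $\lambda$ such that for every $L$ there is $K$ with the following property. Any factorisation of any $g\in G$ with at most $L$ factors can be replaced by one with at most $\lambda(d_S(1,g)+1)$ factors, whose total weight is larger by at most $K$.
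\end{lemma}

\begin{proof}
It suffices to treat a sequence of factorisations with at most $L$ factors, and to find replacements whose weight is larger by $O(1)$. By Lemma \ref{lem:reduce}, we may start from a reduced word $g=h_1\cdots h_mc$. It has at most one letter for each peripheral annulus. These letters commute with all others and fix all curves, so we move them to the end.

By (S2), $d=d_S(1,g)$ is bounded, hence constant. Let $\beta_0,\dots,\beta_d$ be a geodesic from $\alpha$ to $g\alpha$. By \eqref{eq:long} and (S1), for each essential $U_i$ there is a first index $j(i)$ such that $\beta_{j(i)}$ does not cut $U_i$.

\emph{Sorting the letters.} Suppose that $j(i)>j(i+1)$. We claim that $U_i$ and $U_{i+1}$ are disjoint. If not, $\partial U_{i+1}$ cuts $U_i$. So do $\beta_0,\dots,\beta_{j(i+1)}$, and the last of these curves does not intersect $\partial U_{i+1}$. By (S1) and \eqref{eq:proj} we get $d_{U_i}(1,p_i)=O(1)$, contrary to \eqref{eq:long}. After exchanging letters, we may thus assume that $j(i)$ is non-decreasing.

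\emph{Merging the letters.} Consider a maximal block $h_a\cdots h_b$ on which $j(i)$ has a given value $j$. The curve $p_{a-1}^{-1}\beta_j$ does not cut $V_a$, so it is fixed by $h_a$. Hence it does not cut $V_{a+1}$, and inductively it cuts none of $V_a,\dots,V_b$. These domains are constant, so there is a \emph{constant} curve $\gamma$ that cuts none of them. Neither $p_{a-1}\gamma$ nor $\beta_j$ cuts $U_a$, so $d_S(p_{a-1}\gamma,\beta_j)\le2$.

Each of $V_a,\dots,V_b$ is nested in the annulus around $\gamma$ or in a complementary component of $\gamma$ of positive complexity. These are at most three pairwise disjoint domains. By commutation and \eqref{eq:lengths}, we can improve the word by replacing the block with at most three letters, whose domains have boundary $\gamma$.

\emph{Counting factors.} We now have $g=k_1\cdots k_r\,c\,z$, where $r\le3(d+1)$ and $z$ is a product of at most one factor for each peripheral annulus. The letter $k_t$ has a constant domain $W_t$, and
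$$d_S(k_1\cdots k_t\,\partial W_t,\ \beta_{j_t})\le2\qquad\text{for some indices }j_1\le\dots\le j_r.$$
Write $W_t=a_tR_t$ with $a_t$ constant and $R_t\in\mathcal R$. Then $k'_t=a_t^{-1}k_ta_t$ is a factor of weight $|k_t|_{W_t}+O(1)$, and
$$g=a_1\,k_1'\,(a_1^{-1}a_2)\,k_2'\cdots k_r'\,(a_r^{-1}c)\,z.$$
Let $\sigma$ bound $d_S(\alpha,\partial R)$ for all essential $R\in\mathcal R$. Since $k_{t+1}$ fixes $\partial W_{t+1}$,
$$d_S(1,a_t^{-1}a_{t+1})\le d_S(\partial W_t,\partial W_{t+1})+2\sigma\le j_{t+1}-j_t+4+2\sigma.$$
Similarly $d_S(1,a_1)\le j_1+2+\sigma$ and $d_S(1,a_r^{-1}c)\le d-j_r+2+\sigma$. If $r=0$, we simply have $d_S(1,c)=d$. In all cases, the $r+1$ constant elements have total displacement at most $d+(r+1)(4+2\sigma)$. Factorise them using \eqref{eq:count}. Being constant, they contribute $O(1)$ to the weight. The total number of factors is at most $\lambda(d+1)$, with $\lambda$ independent of $L$.
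\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:taut}]
Factors move $\alpha$ by a bounded amount, independent of $\tau$. Let $\lambda$ be as in Lemma \ref{lem:straight}. By the local-to-global principle in the hyperbolic graph $\C(S)$ \cite[Chapter 3]{CDP}, there is $L$ with the following property. A sequence $(x_i)$ with steps so bounded is a uniform quasi-geodesic, provided that $|i-j|\le\lambda(d_S(x_i,x_j)+1)$ whenever $|i-j|\le L$.

Take $K$ for this $L$, and let $\tau>K$. An optimal factorisation of an element $g$ with at most $L$ factors has at most $\lambda(d_S(1,g)+1)$ factors. Otherwise Lemma \ref{lem:straight} would save at least one toll while adding at most $K$. So the principle applies to the sequence $x_i=g_1\cdots g_i\alpha$ of any optimal factorisation.
\end{proof}

\subsection{Strong contraction}
From now on $S$ has no boundary and $\xi(S)\ge2$. We write $d(g,h)=\ell_S(g^{-1}h)$ for the metric of $\Gamma_S$ on $G$. The next lemma says that a long segment with bounded subsurface projections is a bottleneck, even for points that are close to it only in the curve graph.

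\begin{lemma}\label{lem:bottleneck}
For all $B,H,E$ there is $C$ with the following property. Suppose that $z,z'\in G$ satisfy $d_U(z,z')\le B$ for all domains $U$, and $2H+4\le d_S(z,z')\le E$. If $d_S(u,z)\le H$ and $d_S(v,z')\le H$, then
$$d(u,v)\ge d(u,z)+d(z,v)-C.$$
\end{lemma}

\begin{proof}
Consider a sequence of such configurations, translated so that $u=1$. We must prove the inequality with error $O(1)$. Since $d_S(1,v)$ is bounded, Proposition \ref{prop:taut} and Lemma \ref{lem:reduce} give a reduced word $v=h_1\cdots h_mc$ of cost at most $d(1,v)+O(1)$.

Choose geodesics in $\C(S)$ from $\alpha$ to $z\alpha$ and from $z'\alpha$ to $v\alpha$. Call a domain \emph{left} if some vertex of the first does not cut it, and \emph{right} if some vertex of the second does not cut it. Both properties pass to nested subdomains. Two curves that do not cut the same domain are at distance at most $2$. Hence every curve within $H+1$ of $z\alpha$ cuts every right domain. In particular, no domain is both left and right.

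By (S1), $U$ is left if $d_U(1,z)\to\infty$, and right if $d_U(z',v)\to\infty$. Since $d_U(z,z')\le B$, it follows from \eqref{eq:long} that each $U_i$ is left or right.

Suppose that $U_i$ is right and $U_{i+1}$ is left. There is a path of length at most $H+1$ from $\alpha$ to a component of $\partial U_{i+1}$ that stays within $H+1$ of $z\alpha$. All its vertices cut $U_i$. So $d_{U_i}(1,p_i)=O(1)$ by (S1) and \eqref{eq:proj}, contrary to \eqref{eq:long}. Therefore, for some $k$, the domains $U_1,\dots,U_k$ are left and the others are right. Put $p=p_k$.

We claim that $d(p,z)=O(1)$. We have $d_S(p,z)=O(1)$ by (S2). So if the claim fails, then (S3) gives domains $U$ with $d_U(p,z)\to\infty$. Then $d_U(1,z)$ or $d_U(1,p)$ tends to infinity. In the second case $U\sqsubseteq U_i$ for some $i\le k$, by \eqref{eq:proj}. In both cases $U$ is left. Likewise, $d_U(z',v)$ or $d_U(p,v)$ tends to infinity, so $U$ is right. This contradiction proves the claim.

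Finally, \eqref{eq:lengths} gives
$$d(1,z)+d(z,v)\le d(1,p)+d(p,v)+O(1)\le\sum_{i=1}^m|h_i|_{V_i}+O(1)\le d(1,v)+O(1).\qedhere$$
\end{proof}

\begin{theorem}\label{thm:graph}
If $S$ has no boundary and $\xi(S)\ge2$, then $\Gamma_S$ is Morse dichotomous.
\end{theorem}

\begin{proof}
It suffices to consider an $M$-Morse subset $Y\subseteq G$. All constants below depend only on $M$ and $\Gamma_S$. Russell, Spriano and Tran \cite[Theorem 6.3]{RST} showed that $Y$ is hierarchically quasiconvex and has the orthogonal projection dichotomy, quantitatively. That is, for some $B$:
\begin{enumerate}
\item the projections of $Y$ to $\C(S)$ and to every $\C(U)$ are $B$-quasiconvex;
\item if all projections of $x\in G$ are within $r$ of those of $Y$, then $d(x,Y)$ is bounded in terms of $r$;
\item if $U,V$ are distinct disjoint domains and the projection of $Y$ to $\C(U)$ has diameter greater than $B$, then its projection to $\C(V)$ is $B$-dense.
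\end{enumerate}

Suppose first that the projection of $Y$ to some domain has diameter greater than $B$. By (3) and the connectedness of $\C(S)$, its projection to every annulus is $B$-dense, and hence so is its projection to every domain. By (S4) and (1), every curve is then uniformly close to $Y\alpha$. By (2), $Y$ is uniformly coarsely dense, so it is strongly contracting.

We may now assume that $d_U(y,y')\le B$ for all $y,y'\in Y$ and all domains $U$. For $x\in G$, let $\rho x\in Y$ minimise $d_S(x,\rho x)$, with $\rho y=y$ for $y\in Y$. We verify \eqref{eq:star}. Let $x,y\in G$ be such that $d(\rho x,\rho y)$ is large. By (S3), $d_S(\rho x,\rho y)$ is then large as well.

Let $x=x_0,\dots,x_m=y$ be the points given by an optimal factorisation of $x^{-1}y$. They lie, in order, on a geodesic of $\Gamma_S$. By Proposition \ref{prop:taut}, the curves $x_i\alpha$ form a uniform quasi-geodesic. Since $\C(S)$ is hyperbolic and $Y\alpha$ is quasiconvex, this quasi-geodesic passes within a uniform distance $H_0$ of every vertex of a geodesic from $(\rho x)\alpha$ to $(\rho y)\alpha$.

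Put $H=H_0+B$ and $z=\rho x$. By quasiconvexity, there is $z'\in Y$ such that $z'\alpha$ is within $B$ of a vertex of that geodesic and
$$2H+4\le d_S(z,z')\le2H+2B+6.$$
Choose $u,v$ among the $x_i$ with $d_S(u,z)\le H$ and $d_S(v,z')\le H$. Lemma \ref{lem:bottleneck} gives $d(u,v)\ge d(u,z)+d(z,v)-C$. In whichever order $u$ and $v$ occur along the geodesic, it follows that
$$d(x,y)\ge d(x,z)+d(z,y)-C.$$
This is \eqref{eq:star}, and Lemma \ref{lem:criterion} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Strongly contracting sets are quantitatively Morse by Lemma \ref{lem:standard}, so we need a Morse dichotomous Cayley graph. In case (2), weakly modular graphs are Morse dichotomous by Section \ref{sec:balls}, and Theorem \ref{thm:cayley} applies. In case (1), if the surface has complexity at most $1$, then $G$ is hyperbolic and any finite generating set works. Otherwise $G$ acts properly and cocompactly on $\Gamma_S$, and we combine Theorems \ref{thm:graph} and \ref{thm:cayley}.
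\end{proof}

\end{document}
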